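\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Pierce--Birkhoff in three variables]{The Pierce--Birkhoff conjecture in three variables for walls with at most triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous piecewise polynomial function on $\R^3$ is a supremum of infima of polynomials as soon as the local branches of its walls have multiplicity at most three. There is no restriction on the degrees, on the number of walls or on their mutual contact, and no differentiability is assumed. The unrestricted conjecture in three variables is not settled here.
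\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite suprema and infima of real polynomials are continuous and piecewise polynomial. The Pierce--Birkhoff conjecture \cite{BP,HI} asserts the converse. It is true in two variables \cite{Ma84}, and it was recently disproved in five variables or more \cite{LLR}. In three variables the difficulty is concentrated at finitely many points, where the surfaces separating the pieces may be singular and tangent to one another. In this article we prove the conjecture when the branches of these surfaces have at most triple points (cf.~Theorem~\ref{main}).

Let us fix the terminology. A continuous function $h\colon\R^n\to\R$ is \emph{piecewise polynomial} if $\R^n$ is a finite union of closed semialgebraic sets $P_i$ on each of which $h$ equals a polynomial $h_i$. We may and do assume that the $h_i$ are distinct and that each $P_i$ is the closure of its interior. The function $h$ is \emph{sup-inf} if
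$$h=\max_i\min_j p_{ij}$$
for finitely many polynomials $p_{ij}$. For example, the function equal to $xy$ on the positive quadrant and to $0$ elsewhere is
$$\max\bigl(0,\min(xy,\,x(1+y^2))\bigr).$$

The \emph{break locus} of $h$ is the set of points near which $h$ is not a polynomial. We say that $h$ has \emph{at most triple walls} if, near each point $p$, the break locus lies in a finite union of zero sets of Nash germs, each of multiplicity at most $3$ at $p$. For example, this holds whenever the pieces are defined by inequalities of degree at most $3$, whatever the degrees of the $h_i$. The multiplicity of the union is not bounded, and the singularities need not be isolated. In high dimension such a hypothesis does not help: the piecewise quadratic counterexample on $\R^{30}$ written out in \cite{LLR} has its break locus in a union of quadrics.

Here is the content of the article. We first recall Madden's criterion. It leads to the following local question: if two half-branches give the same sign to every function outside an ideal $I$, can they be joined without crossing the zero set of such a function? We then attach to a half-branch a decreasing sequence of ideals, and a decreasing sequence of sets that we call cells. Each cell is cut out of the previous one by general members of an ideal.

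The main step is to show that these general members behave like lines in a convex region of the plane. Two of them meet at most once in the cell (Proposition~\ref{two}), by Lech's inequality. Each of them crosses the cell along a single arc (Proposition~\ref{one}). For this we compare the $\delta$-invariant of a plane section with the multiplicities of the curves on the arc, and this is the only place where the number three matters. We conclude that the cells are connected and deduce the theorem. We also find that, for an arbitrary piecewise polynomial function on $\R^3$, Madden's criterion can fail only for separating ideals of order at least four (Corollary~\ref{four}). We do not settle that remaining case.

The two-variable theorem of Mah\'e was extended to ordered fields by Delzell \cite{De}, to smooth surfaces by Wagner \cite{Wa}, and to regular rings of dimension two by Lucas, Madden, Schaub and Spivakovsky \cite{LMSS2}. Separating ideals are due to Madden \cite{Mad}. The idea of deducing the conjecture from the connectedness of sets defined by valuation ideals is that of \cite{LMSS1,LMSS2}, and Theorem~\ref{connected} is a statement of that type. In three variables, Mah\'e \cite{Ma07} obtained a sup-inf expression outside finitely many arbitrarily small balls. Lai and Lim \cite{LL} proved the conjecture in every dimension when the walls are hyperplanes. We use freely the basic facts of semialgebraic geometry and of the real spectrum \cite{BCR}.

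\section{Separating ideals}

\subsection*{Madden's criterion}

Let $A$ be a polynomial ring over an ordered field and let $\alpha,\beta\in\Sper A$. The \emph{separating ideal} $\langle\alpha,\beta\rangle$ is generated by the $p\in A$ with $p(\alpha)\ge0\ge p(\beta)$. An element outside this ideal has the same nonzero sign at $\alpha$ and at $\beta$. If $h$ is piecewise polynomial, $h_\alpha$ denotes the polynomial attached to a piece containing $\alpha$.

\begin{thm}[Madden \cite{Mad}]\label{madden}
A piecewise polynomial function $h$ is sup-inf if and only if $h_\alpha-h_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha,\beta$.
\end{thm}

The next lemma is also in \cite{Mad}. We recall its short proof.

\begin{lem}\label{convex}
We have $u\in\langle\alpha,\beta\rangle$ if and only if $|u(\alpha)|\le p(\alpha)$ for some $p$ with $p(\beta)\le0$. In particular, if $u\in\langle\alpha,\beta\rangle$ and $|v|\le|u|$ at $\alpha$ or at $\beta$, then $v\in\langle\alpha,\beta\rangle$.
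\end{lem}

\begin{proof}
If $u=\sum a_ip_i$ with $p_i(\alpha)\ge0\ge p_i(\beta)$, take $p=\sum(1+a_i^2)p_i$. Conversely, we may assume $u(\alpha)\ge0$. Then $u$ or $p-u$ is one of the generators, according to the sign of $u(\beta)$. The last assertion follows, by symmetry in $\alpha$ and $\beta$.
\end{proof}

At infinity we shall need the following result.

\begin{thm}[Delzell \cite{De}]\label{delzell}
Let $F$ be an ordered field with real closure $R$. A piecewise polynomial function on $R^2$ whose pieces are given by polynomials in $F[y,z]$ is a supremum of infima of elements of $F[y,z]$.
\end{thm}

\subsection*{Vertical segments}

The following is a variant of Thom's lemma.

\begin{lem}\label{vertical}
Let $R\supseteq\R$ be a real closed field. Let $\alpha,\beta\in R^3$ differ only in the coordinate $z$, and by at most $1$. A polynomial $g\in\R[x,y,z]$ outside $\langle\alpha,\beta\rangle$ has no zero on the segment $[\alpha,\beta]$.
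\end{lem}

\begin{proof}
Suppose that $g$ has a zero there, and let $M>0$ be the maximum of $|g|$ on the segment. Among the polynomials which vanish somewhere on the segment and whose absolute value reaches $M$ on it, choose $p$ of least degree in $z$. By the mean value theorem $|\partial p/\partial z|$ reaches $M$, so $\partial p/\partial z$ has no zero on the segment. Thus $p$ is monotone. It follows that $p\in\langle\alpha,\beta\rangle$ and that $|p|\ge M\ge|g|$ at an endpoint. This contradicts Lemma~\ref{convex}.
\end{proof}

\section{Half-branches and cells}

\subsection*{Half-branches}

Let $\OO$ be the ring of Nash germs at the origin of $\R^3$, and $\BB\subset\OO$ the ring of Nash germs in $(x,y)$. For $u\in\BB$ we write $\ord u$ for the order of $u(0,y)$.

Let $K$ be the real closed field of real algebraic Puiseux series in $x>0$, and $K_0$ the set of its infinitesimal elements. A point $\gamma=(y,z)\in K_0^2$ is a half-branch at the origin lying in $\{x>0\}$. Evaluation at $\gamma$ is a homomorphism $\OO\to K$, whose kernel we denote by $J_\gamma$. We write $\pi(y,z)=y$.

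The \emph{index} $N(\gamma)$ is the least $N$ such that $y$ and $z$ are power series in $t=x^{1/N}$. It is the intersection number of the complex branch through $\gamma$ with the plane $x=0$. We call this number the index for any complex branch. If $N(\gamma)$ is even, the substitution $t\mapsto-t$ gives the \emph{opposite} point $\gamma^-\ne\gamma$. No other point of $K_0^2$ lies on the same branch. We use the same words for a single series $y\in K_0$.

\begin{lem}\label{count}
Let $Y\subset K_0$ be a closed interval and let $N$ be the least index of an element of $Y$. If $u\in\BB$ has two zeros $y',y''$ in $Y$, counted with multiplicity, then $\ord u\ge2N$. In case of equality, either $y',y''$ are opposite of index $2N$, or both have index $N$. Their conjugates are then all the roots of $u$, and $u$ has no other zero in $Y$.
\end{lem}

\begin{proof}
If finite, $\ord u$ is the number of infinitesimal complex Puiseux roots of $u$. A root of index $M$ has $M$ conjugates. If two opposite series of index $M$ lie in $Y$, their common truncation before the first odd power of $t$ lies between them. Its index divides $M/2$, so $M\ge2N$. All the assertions follow.
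\end{proof}

\begin{lem}\label{sat}
Let $\varphi_1,\dots,\varphi_s$ be semialgebraic functions on a semialgebraic set $X\subset K^d$. Suppose that for each real $\eta>0$ there is a point of $X$ where all $|\varphi_i|<\eta$. Then there is a point of $X$ where all the $\varphi_i$ are infinitesimal.
\end{lem}

\begin{proof}
The infimum $c\in K$ of $\max|\varphi_i|$ exists and is infinitesimal. Take a point where $\max|\varphi_i|<c+x$.
\end{proof}

\subsection*{The cells of a half-branch}

Fix $\alpha\in K_0^2$ and let $\nu(g)$ be the order of the series $g(\alpha)$. Put $I_0=\OO$. Given $I_j$, choose $e_j\in I_j$ with $\nu(e_j)$ minimal and $e_j(\alpha)>0$, and put
$$I_{j+1}=\{g\in I_j\mid\nu(g)>\nu(e_j)\}.$$
Then $I_j=\R e_j\oplus I_{j+1}$, so $I_n$ is an ideal of colength $n$.

\begin{dfn}
The $n$-th \emph{cell} $\Sigma_n$ of $\alpha$ is the set of $\gamma\in K_0^2$ at which every $g\in\OO\setminus I_n$ has the same sign as at $\alpha$.
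\end{dfn}

We have $\Sigma_0=\Sigma_1=K_0^2$. Let $n\ge1$ and let $f_0,\dots,f_r$ generate $I_n$. Then $\Sigma_n$ is the set where $e_0,\dots,e_{n-1}$ are positive and the quantities
$$y,\quad z,\quad e_{j}/e_{j-1}\ \ (1\le j<n),\quad f_i/e_{n-1}$$
are infinitesimal. All points of $\Sigma_n$ therefore define the same ideals $I_0,\dots,I_n$. Replacing ``infinitesimal'' by ``of absolute value less than $\eta$'', for a small real $\eta>0$, we get an open semialgebraic set $\Sigma_n^\eta\subset K^2$ containing $\Sigma_n$.

The $e_j$ and $f_i$ may be taken to be polynomials. Hence, by Lemma~\ref{vertical}, \emph{the fibres of $\pi$ on $\Sigma_n$ are convex}.

\begin{lem}\label{ivt}
Suppose that $\pi(\Sigma_n)$ is convex. Let $\gamma_1,\gamma_2\in\Sigma_n$, and let $Y$ be the closed interval with ends $\pi(\gamma_1),\pi(\gamma_2)$. Suppose that $g\in\OO$ has no zero on $\Sigma_n\cap\pi^{-1}(Y)$. Then, for every small real $\rho>0$, the points $\gamma_1,\gamma_2$ lie in the same semialgebraically connected component of
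$$\{g\ne0,\ |y|<\rho,\ |z|<\rho\}\subset K^2.$$
\end{lem}

\begin{proof}
By Lemma~\ref{sat} and the convexity of the fibres, there is a real $\eta<\rho$ such that $g$ has no zero on any vertical segment with ends in $\Sigma_n^\eta\cap\pi^{-1}(Y)$. As $U$ runs through the components, the sets $Y\cap\pi(U\cap\Sigma_n^\eta)$ are therefore disjoint. They are semialgebraic and open in $Y$, and they cover $Y$. So only one of them is nonempty.
\end{proof}

\subsection*{Two general members of $I_n$}

A \emph{general} member of an ideal is a real linear combination of a given finite set of generators, with coefficients outside a suitable proper algebraic set. General pairs are defined in the same way.

We recall two facts about a proper ideal $\ga$ of finite colength $\ell$ in a two-dimensional regular local $\R$-algebra with residue field $\R$. A general pair of members of $\ga$ generates an ideal whose colength is the multiplicity $e(\ga)$ \cite[Chapters 8 and 11]{HS}. Moreover $e(\ga)<2\ell$. This is the strict form of Lech's inequality \cite{Le}; it also follows from the Hoskin--Deligne formula \cite[Chapter 14]{HS}.

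\begin{prop}\label{two}
Let $n\ge1$. A general pair $f,g$ of members of $I_n$ has at most one common zero in $\Sigma_n$.
\end{prop}

\begin{proof}
Let $\ell=\dim\OO/(I_n,x)$. By the facts just recalled, $\dim\OO/(f,g,x)<2\ell$. So the indices of the branches of the curve $f=g=0$ add up to less than $2\ell$.

Let $\gamma\in\Sigma_n$ have index $M$, and measure orders at $\gamma$ in $t=x^{1/M}$. Then $I_n$ consists of the germs of order at least some integer $\mu$, and $e_0,\dots,e_{n-1}$ have distinct orders less than $\mu$. Now $\ell$ is also the dimension of the kernel of multiplication by $x$ on $\OO/I_n$. It is thus the number of these orders lying in $[\mu-M,\mu)$. Hence $M\ge\ell$. If $\gamma^-$ also lies in $\Sigma_n$, all these orders are even, and $M\ge2\ell$. Two common zeros in $\Sigma_n$ would therefore contribute at least $2\ell$, whether they lie on one branch or on two.
\end{proof}

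\section{A general member crosses the cell along one arc}\label{secone}

In this section $n\ge1$, $I=I_n$ and $\Sigma=\Sigma_n$. Let $m$ be the least order of $g(0,0,z)$ for $g\in I$. \emph{We assume that $m\le3$ and that $\pi(\Sigma)$ is convex.}

\subsection*{Choice of generators}

Let $f_0\in I$ be a Weierstrass polynomial of degree $m$ in $z$. By division, complete it to generators $f_0,\dots,f_r$ of $I$, with $f_1,\dots,f_r\in\BB[z]$ of degree less than $m$. These vanish on the $z$-axis, by minimality of $m$. We include among them an element $f_r\in I\cap\BB$ for which $N_0=\ord f_r$ is least.

Up to a constant factor, a general member $f$ is a Weierstrass polynomial of degree $m$. In a suitable coordinate $w=\pm z+c(x,y)$ it reads
$$w,\qquad w^2+b,\qquad\text{or}\qquad w^3+aw+b\qquad(a,b\in\BB).$$
Let $\Delta$ be $1$, $b$ or $4a^3+27b^2$ respectively. Varying the coefficient of $f_r$ adds a multiple of $f_r$ to $b$ and leaves $a$ unchanged. So for general $f$ and $m\ge2$,
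\begin{equation}\label{orders}
\ord b\le N_0,\qquad\ord\Delta\le(m-1)N_0.
\end{equation}

By Bertini's theorem the complex surface germ $S=\{f=0\}$ is smooth outside the origin, hence normal. By minimality of $m$, the derivative $f_w=\partial f/\partial w$ is not in $I$, and neither is $w$ if $m\ge2$. They thus have constant nonzero signs on $\Sigma$. When $m\ge2$ we choose the sign of $w$ so that $w>0$ on $\Sigma$.

\begin{prop}\label{one}
Let $f$ be a general member of $I$. Let $\gamma_1,\gamma_2\in\Sigma$ be zeros of $f$ with $\pi(\gamma_1)<\pi(\gamma_2)$. Then $f$ has a zero in $\Sigma$ over each point of $Y=[\pi(\gamma_1),\pi(\gamma_2)]$.
\end{prop}

The proof occupies the rest of the section. Let $N$ be the least index of an element of $Y$, and let $q\in\BB$ be the irreducible equation of such an element. Then $\ord q=N$. By Lemma~\ref{count}, $q$ has just one zero in $Y$, a simple one. So $q(\gamma_1)q(\gamma_2)\le0$, and $q\in I$. Therefore $N_0\le N$, and \eqref{orders} holds with $N$ in place of $N_0$.

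\subsection*{A monodromy lemma}

When $m=3$, the extreme case $\ord\Delta=2N$ needs the following.

\begin{lem}\label{mono}
Suppose that $m=3$ and $\ord\Delta=2N$. For small $u\in\C^*$, let $D(u)\subset\C$ be a compact convex set, depending continuously on $u$ and tending to $0$ with $u$. Suppose that $D(u)$ contains exactly two roots of $\Delta(u^N,\cdot)$, counted with multiplicity, and that the sets $D(\zeta u)$, $\zeta^N=1$, are pairwise disjoint. Then the three roots of $f(u^N,y,\cdot)$ have nontrivial monodromy when $y$ goes around $D(u)$.
\end{lem}

\begin{proof}
Fix a small $\rho>0$, and let $|u|=\tau$ with $\tau$ much smaller. The sets $D(\zeta u)$ contain all the roots of $\Delta(u^N,\cdot)$ in the disc $|y|\le\rho$. Suppose that the monodromy is trivial for one $u$, hence for all. Then the roots of $f$ are single-valued on the complement of these sets in the disc.

In particular there is no monodromy along $|y|=\rho$. So the roots are holomorphic functions $w_1,w_2,w_3$ near $\{|x|\le\tau^N,\ |y|=\rho\}$. For $x=0$ they extend holomorphically to the disc and vanish at $y=0$. Hence each $w_i-w_j$ has positive winding number along $|y|=\rho$.

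For $|x|=\tau^N$, continue the $w_i$ inwards. The winding number $k_{ij}$ of $w_i-w_j$ around $D(u)$ is continuous in $u$, hence constant. The winding number along $|y|=\rho$ equals $Nk_{ij}$, so $k_{ij}\ge1$. But $\Delta$ winds twice around $D(u)$, which gives $2=2(k_{12}+k_{13}+k_{23})\ge6$.
\end{proof}

\subsection*{Existence of the arc}

\begin{lem}\label{arc}
The points $\gamma_1,\gamma_2$ are the ends of the graph $\Lambda\subset\{f=0\}$ of a Nash function on $Y$. Along $\Lambda$ we have $f_w\ne0$, and $w>0$ if $m\ge2$.
\end{lem}

\begin{proof}
The case $m=1$ is clear. Let $m\ge2$. By \eqref{orders} and Lemma~\ref{count}, if $b$ has the same nonzero sign at both ends of $Y$, it keeps this sign on $Y$. This settles the case $m=2$.

Let $m=3$. If $b<0$ at both ends, then $b<0$ on $Y$ and we take the unique positive root of $f$, which is simple.

Otherwise $b=-w(w^2+a)\ge0$ at one of the $\gamma_i$, so $w^2+a\le0$ there. We claim that $a<0$ on $Y$. Recall that $Y\subset\pi(\Sigma)$. If $f_w=3w^2+a$ is negative on $\Sigma$, the claim is clear. If it is positive, then $a\notin I$, for otherwise $3(w^2+a)=f_w+2a$ would be positive on $\Sigma$. So $a$ has constant sign on $\Sigma$, and the claim follows.

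Put $c=\sqrt{-a/3}$, and let $F=b-2c^3$ be the value of $f$ at $w=c$. Then $F<0$ at both ends of $Y$. It is enough to show that $F<0$ on $Y$. Indeed, if $f_w>0$ on $\Sigma$ we then take the root greater than $c$. If $f_w<0$ on $\Sigma$, then $b>0$ at both ends, hence on $Y$, and we take the root in $(0,c)$.

Suppose that $F$ vanishes on $Y$. It then has two zeros $y'\le y''$, counted with multiplicity. Since $\Delta=27F\cdot(b+2c^3)$, we are in the equality case of Lemma~\ref{count} for $\Delta$. The value $b+2c^3$ of $f$ at $w=-c$ is positive at $y'$ and $y''$, hence on $[y',y'']$. So the smallest real root of $f$ is simple along this segment. For small real $x>0$, it splits off holomorphically near the segment. The discriminant of the remaining quadratic factor has two zeros there. Thus the monodromy around the segment is trivial.

Let $D(u)$ be the segment joining $y'$ and $y''$, continued to complex $u=x^{1/N}$. To contradict Lemma~\ref{mono}, it remains to see that its $N$ conjugates are disjoint. Let $p$ be the common initial part of the series $y'$ and $y''$. If $p$ has index $N$, the distances between its conjugates are of larger order of magnitude than $y'-p$ and $y''-p$, and we are done. This covers the case where $y',y''$ are equal or opposite.

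Otherwise $y',y''$ are series in $u$ and $p$ has index $N/e$ with $e>1$. Write
$$y'=p+c'u^s+\cdots,\qquad y''=p+c''u^s+\cdots,\qquad c'\ne c''.$$
Since $p+\frac12(c'+c'')u^s$ lies in $Y$, the integer $s$ is prime to $e$. Since $p\notin Y$, we have $c'c''\ge0$. Suppose that one coefficient vanishes, say $c'=0$. There is a rational $\kappa\in(s,s+1]$ such that $\kappa/e$ has denominator less than $e$. For large real $\lambda$, the series $p+\lambda c''u^\kappa$ lies in $Y$ and has index less than $N$, which is absurd. So $c'c''>0$. The $e$ conjugate segments sharing the same $p$ are then, after rescaling, close to segments on distinct open rays from $p$. They are therefore disjoint.
\end{proof}

\subsection*{Opposite points of the arc}

Call $\gamma\in\Lambda$ \emph{paired} if its index is even and $\gamma^-\in\Lambda$.

\begin{lem}\label{paired}
If $\gamma\in\Lambda$ is paired, then $\Lambda$ contains a point of index at most $N(\gamma)/2$.
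\end{lem}

\begin{proof}
Let $x=t^{N(\gamma)}$. As $\Lambda$ is a graph, $\pi(\gamma)\ne\pi(\gamma^-)$. So $\pi(\gamma)=y_0+ct^s+\cdots$, with $s$ odd, $c\ne0$ and $y_0$ a polynomial in $t^2$ whose terms have degree less than $s$ in $t$. We have $y_0\in Y$. We show that the point of $\Lambda$ over $y_0$ has coordinates in $\R[[t^2]]$. This is clear for $m=1$, so let $m\ge2$.

Over the completed field of complex Puiseux series, consider the non-archimedean disc
$$\mathbf D=\{y_0+t^s\ell\ :\ |\ell|\le1\}.$$
It has $N(y_0)\ge N$ pairwise disjoint conjugates. By \eqref{orders}, $b$ has at most one zero in $\mathbf D$, and $\Delta$ has at most $m-1$.

It suffices to show that, between $\gamma^-$ and $\gamma$, the arc $\Lambda$ follows a root of $f$ which is analytic on $\mathbf D$. Indeed, a Galois automorphism fixing $t^2$ sends this root to an analytic root through $\gamma$ or $\gamma^-$. As $f_w\ne0$ there, the two roots coincide. So the value at $y_0$ is a series in $t^2$.

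\emph{Reduction of the cubic.} Let $m=3$. Rescale $w$ by a power of $t$ so that the larger of the sup norms of $a,b$ on $\mathbf D$ is $1$. Let $\tilde a,\tilde b\in\R[\ell]$ be the reductions. By the bounds on the numbers of zeros, $\deg\tilde b\le1$ and $\deg(4\tilde a^3+27\tilde b^2)\le2$. Hence $\tilde a$ is constant.

Suppose that $\deg\tilde b=1$. Before rescaling, the Taylor coefficients of $b$ at $y_0$ have even order in $t$. So $\tilde b$ is a multiple of $\ell$, and $b(\gamma)$ has odd order. Since $\tilde b(c)\ne0$, this order is three times that of $w(\gamma)$. Then $w(\gamma)$ and $w(\gamma^-)$ have opposite signs, contrary to Lemma~\ref{arc}.

The reduced cubic thus has constant coefficients. It is not $w^3$, so it has a simple root. By Hensel's lemma $f=(w-w_0)P$ on $\mathbf D$, with $P$ quadratic and $P(w_0)$ invertible. If $m=2$, put $P=f$.

\emph{Conclusion.} If $\Delta$ has no zero in $\mathbf D$, then $f$ splits into analytic roots with invertible differences. The real roots keep their order along $\mathbf D\cap K$. Since $\Lambda$ is always the largest or always the middle real root, we are done.

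Suppose that $\Delta$ has a zero in $\mathbf D$. If $m=3$, the reduced cubic then has a double root and a simple root of opposite signs. As $w>0$ on $\Lambda$, either $\Lambda$ follows $w_0$ and we are done, or it consists of roots of $P$. It remains to exclude this last case, for $m=2,3$.

If $\Delta$ has a single zero in $\mathbf D$, then by uniqueness this zero is real and is a series in $t^2$. It therefore lies between $\pi(\gamma)$ and $\pi(\gamma^-)$. Over it $P$ has a double root on $\Lambda$, contrary to $f_w\ne0$.

If $\Delta$ has two zeros in $\mathbf D$, then $m=3$, $N(y_0)=N$ and $\ord\Delta=2N$. For $x=u^N$ let $D(u)\subset\C$ be the disc with centre $y_0$ and radius $R|t|^s$, where $R$ is a large constant. These discs satisfy the hypotheses of Lemma~\ref{mono}. On $D(u)$ the rescaled cubic is uniformly close to the reduced one, so one root splits off holomorphically. The discriminant of the other factor has two zeros. The monodromy is thus trivial, a contradiction.
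\end{proof}

\subsection*{Divisors on the surface}

\begin{lem}\label{div}
Let $Q\in\Lambda$, let $\ga\supseteq J_Q$ be a proper ideal of $\OO$, and let $h$ be a general member of $\ga$. Every branch of the divisor of $h$ on $S$ has index less than $N(Q)+N$. If $\ga=J_Q$, the branch through $Q$ occurs with multiplicity one, and every other branch has index less than $N$.
\end{lem}

\begin{proof}
We work with complex analytic germs. The plane curve $C=S\cap\{x=0\}$ is reduced. Let $\OO_C$ be its local ring, $\widetilde\OO_C$ the normalization, $\delta=\dim\widetilde\OO_C/\OO_C$, and $k\le m$ the number of its branches. The formulas of Milnor and Teissier for the Milnor number, $\mu=2\delta-k+1$ and $\ord\Delta=\mu+m-1$ \cite[Chapter 6]{Wall}, give
$$2\delta=\ord\Delta-m+k.$$
By \eqref{orders} we get $\delta\le N$, with equality only if $m=k=3$.

The sum of the indices of the branches of the divisor of $h$, with multiplicities, is $\dim\OO_C/(h)$. Since $h$ generates $\ga\widetilde\OO_C$,
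$$\dim\OO_C/(h)=\dim\widetilde\OO_C/\ga\widetilde\OO_C\le\delta+\dim\OO_C/\ga\OO_C\le N+N(Q).$$
If $\ga=J_Q$, the branch through $Q$ occurs once, because $S$ is smooth along it. So the lemma holds if one of the two inequalities is strict.

Suppose that both are equalities. Then $C$ has three branches and $\ga\OO_C=\ga\widetilde\OO_C$. Embed the blow-up of $\ga$ in $S\times\mathbf P^d$ by means of the chosen generators, and let $E\subset\mathbf P^d$ be its fibre over the origin. The branches of $C$ lift to three points of $E$. For each branch, $\ga$ contains an element which generates $\ga\widetilde\OO_C$ on that branch and vanishes on the other two. So these three points are linearly independent.

Since $S$ is normal, $E$ is connected. It is therefore a curve which is not a line, and a general hyperplane meets it in at least two points. The divisor of $h$ thus has at least two branches different from the one through $Q$. This gives both strict bounds.
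\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
We show that $\Lambda\subset\Sigma$. Note that every point of $\Lambda$ has index at least $N$.

Let $Q\in\Lambda$ be unpaired and let $h$ be a general member of $J_Q$. By Lemma~\ref{div}, the only zero of $h$ on $\Lambda$ is $Q$, and it is simple. Hence $h(\gamma_1)h(\gamma_2)\le0$, and $h\in I$. As general members generate $J_Q$, we have proved
\begin{equation}\label{unp}
J_Q\subseteq I\quad\text{for every unpaired }Q\in\Lambda.
\end{equation}

Now let $Q\in\Lambda$ have least index. It is unpaired, by Lemma~\ref{paired}. Suppose that some $\theta\in\Lambda$ is not in $\Sigma$. Then there is $g\notin I$, positive on $\Sigma$, with $g(\theta)\le0$. Subtracting a high power of $x$, we may assume $g(\theta)<0$.

Choose a general member $h=\lambda g+v$ of the proper ideal $(g)+J_Q$, with $\lambda>0$, $v\in J_Q$ and $v(\theta)\le0$. This is possible because the conditions hold on a nonempty open set of coefficients. By \eqref{unp}, $v\in I$. So $h\notin I$, and $h$ is positive at $\gamma_1,\gamma_2$ and negative at $\theta$. Let $\gamma\in\Lambda$ be a zero of $h$. Then $J_\gamma\not\subseteq I$, so $\gamma$ is paired, again by \eqref{unp}. Lemma~\ref{paired} gives
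$$N(\gamma)\ge2N(Q)\ge N(Q)+N,$$
which contradicts Lemma~\ref{div}.
\end{proof}

\section{The cells are connected}

\begin{prop}\label{proj}
Suppose that $I_n$ contains a germ whose restriction to the $z$-axis has order at most $3$. Then $\pi(\Sigma_k)$ is convex for all $k\le n+1$.
\end{prop}

\begin{proof}
This is clear for $k\le1$. Let $1\le k\le n$ and suppose that $\pi(\Sigma_k)$ is convex. Section~\ref{secone} applies to $I_k$. Let $V$ be the real span of the generators chosen there. Let $\gamma_1,\gamma_2\in\Sigma_{k+1}$, put $y_i=\pi(\gamma_i)$, and let $y_1<y_0<y_2$. Suppose that $\Sigma_{k+1}$ has no point over $y_0$.

For $y\in[y_1,y_2]$ let $T_y$ be the fibre of $\Sigma_k$ over $y$, a nonempty convex set. For general $f\in V$, the derivative $\partial f/\partial z$ has constant nonzero sign on $\Sigma_k$. So $f$ is strictly monotone on all the $T_y$, in the same direction.

\emph{Reduction to two functions.} Write $V=\R e\oplus(V\cap I_{k+1})$ with $e>0$ on $\Sigma_{k+1}$, and let $(v_i)$ be a basis of the second summand. Inside $\Sigma_k$, the cell $\Sigma_{k+1}$ is the set where $e>0$ and the $v_i/e$ are infinitesimal. By Lemma~\ref{sat}, there is a real $\eta>0$ such that no point of $T_{y_0}$ satisfies $|v_i|<2\eta e$ for all $i$.

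Perturb slightly the elements $\eta e\pm v_i$ of $V$ so that they become general, singly and in pairs. We obtain a finite set $\mathcal F$ of functions, positive on $\Sigma_{k+1}$, which are not all nonnegative at any point of $T_{y_0}$. Here we use that $e$ and the $v_i$ have no common zero, as $I_k$ contains a power of $x$.

Let $f\in\mathcal F$ and $y\in[y_1,y_2]$. Then $f$ is not negative on all of $T_y$. Otherwise, by Lemma~\ref{ivt}, it would have zeros in $\Sigma_k$ on both sides of $y$, and Proposition~\ref{one} would give a zero in $T_y$. The sets $\{f\ge0\}\cap T_{y_0}$ are thus nonempty initial or final segments of $T_{y_0}$ with empty intersection. So there are $f,g\in\mathcal F$, with $f$ increasing and $g$ decreasing in $z$, which are not both nonnegative at any point of $T_{y_0}$.

\emph{Two common zeros.} Suppose that $f,g$ have no common zero in $\Sigma_k$ over $[y_1,y_0]$. By Lemma~\ref{sat}, choose a real $\eta'>0$ such that $\partial f/\partial z>0>\partial g/\partial z$ on every vertical segment with ends in $\Sigma_k^{\eta'}$. The open semialgebraic sets
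$$Y_+=\pi\bigl(\Sigma_k^{\eta'}\cap\{f>0,\ g>0\}\bigr),\qquad Y_-=\pi\bigl(\Sigma_k^{\eta'}\cap\{f<0,\ g<0\}\bigr)$$
are disjoint, by monotonicity.

They cover $[y_1,y_0]$. Indeed, if $f,g\ge0$ at a point of $T_y$, they do not both vanish there, and a small vertical move shows that $y\in Y_+$. If there is no such point, then $f$ and $g$ each have a zero in $T_y$ and both are negative in between, so $y\in Y_-$. Since $y_1\in Y_+$ and $y_0\in Y_-$, this is absurd.

So $f,g$ have a common zero in $\Sigma_k$ over $[y_1,y_0)$, and likewise over $(y_0,y_2]$. This contradicts Proposition~\ref{two}.
\end{proof}

Let $\m=(x,y,z)\subset\R[x,y,z]$. A point of the real spectrum is \emph{centred} at $p\in\R^3$ if it specializes to $p$.

\begin{thm}\label{connected}
Let $\alpha,\beta\in\Sper\R[x,y,z]$ be centred at the origin, with $I=\langle\alpha,\beta\rangle$ an $\m$-primary ideal. Let $g_1,\dots,g_s\in\OO\setminus I\OO$. Suppose that all the $g_i$ have multiplicity at most $3$, or that $I\not\subseteq\m^4$. Then, for every small open ball $B$ about the origin, $\alpha$ and $\beta$ belong to the same connected component of $B\cap\{g_1\cdots g_s\ne0\}$.
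\end{thm}

\begin{proof}
If $I=\m$ or $s=0$, the product does not vanish at the origin and the statement is clear. Otherwise, choose general linear coordinates. Then $x\notin I$, and we may assume $x>0$ at $\alpha$ and $\beta$. We may also assume that the $z$-axis is transverse to the $g_i$ in the first case, and to an element of $I\setminus\m^4$ in the second. We regard $\alpha,\beta$ as points of $\Sper K[y,z]$.

By Lemma~\ref{convex}, $\alpha$ and $\beta$ induce the same total order on the finite-dimensional space $\R[x,y,z]/I$. This order is lexicographic with respect to some basis $e_0,\dots,e_{n-1}$. So at $\alpha$ and at $\beta$ the $e_j$ are positive, and the ratios $e_j/e_{j-1}$ and $f/e_{n-1}$, for $f\in I$, are infinitesimal.

By the Tarski--Seidenberg principle and Lemma~\ref{sat}, there are $\alpha_0,\beta_0\in K_0^2$ with the same properties, lying in the same components as $\alpha,\beta$ respectively. For the ideals and cells of $\alpha_0$ we have $I_n=I\OO$ and $\beta_0\in\Sigma_n$.

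In the first case, let $k\le n$ be least such that no $g_i$ lies in $I_k$. Then some $g_i$ lies in $I_{k-1}$. In the second case, let $k=n$. In both cases $\pi(\Sigma_k)$ is convex, by Proposition~\ref{proj}, and $g_1\cdots g_s$ has no zero on $\Sigma_k$. We conclude by Lemma~\ref{ivt}.
\end{proof}

\section{Piecewise polynomial functions}

\subsection*{Separating ideals of infinite colength}

In this case no hypothesis on multiplicities is needed.

\begin{lem}\label{infinite}
Let $\alpha,\beta$ be centred at the origin, and suppose that $I=\langle\alpha,\beta\rangle$ contains no power of $\m$. Let $g_1,\dots,g_s$ be polynomials outside $I$. Then the conclusion of Theorem~\ref{connected} holds.
\end{lem}

\begin{proof}
Choose coordinates with $|y|,|z|\le x$ at $\alpha$. By Lemma~\ref{convex}, $I$ contains no power of $x$. So $x>0$ at $\alpha$ and $\beta$, and we can realize both as points of $R^2$ for a real closed field $R\supseteq K$. Call an element of $R$ \emph{tiny} if its absolute value is smaller than every power of $x$. Elements of $I$ are tiny at $\alpha$ and at $\beta$. We may assume that the $g_i$ are positive at both points.

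If $y(\alpha)$ and $y(\beta)$ define the same point of $\Sper K[y]$, we may arrange that they are equal, and Lemma~\ref{vertical} concludes. The same holds for $z$.

Otherwise the closed interval between $y(\alpha)$ and $y(\beta)$ meets $K$. Take a nonzero $p\in\R[x,y]$ of least degree in $y$ with a zero $y_0$ in this interval. Then $\partial p/\partial y$ has no zero there. So $p\in I$, and $p$ is tiny on the whole interval. Hence $y_0$ is the only element of $K$ in the interval, and $y(\alpha)-y_0$ is tiny. As $y_0$ is a simple root, Lemma~\ref{convex} gives, for some $k$,
$$g_i(\alpha)>|p(\alpha)|\ge x^k|y(\alpha)-y_0|.$$
Argue in the same way for $z$ and for $\beta$. We get $\xi=(y_0,z_0)\in K^2$ such that $\alpha-\xi$ and $\beta-\xi$ are tiny, and $g_i(\alpha)>x^k\|\alpha-\xi\|$ for some $k$.

If $g_i(\xi)\ne0$, then $g_i(\xi)>0$. If $g_i(\xi)=0$, the last inequality shows that $dg_i(\xi)$ is positive on $\alpha-\xi$. So there is a vector $v\in K^2$ on which all these differentials are positive. For small $\varepsilon>0$ in $K$, all the $g_i$ are positive on the polygonal path with vertices $\alpha$, $\alpha+\varepsilon v$, $\beta+\varepsilon v$, $\beta$.
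\end{proof}

\subsection*{The main theorem}

\begin{thm}\label{main}
Every piecewise polynomial function on $\R^3$ with at most triple walls is a supremum of infima of finitely many polynomials.
\end{thm}

\begin{proof}
Let $h$ be such a function, let $\alpha,\beta\in\Sper\R[x,y,z]$, and put $I=\langle\alpha,\beta\rangle$. By Theorem~\ref{madden}, we have to show that $h_\alpha-h_\beta\in I$. We may assume that $I$ is proper.

Suppose that $\alpha$ is unbounded, say $x(\alpha)$ is positive and infinite. Then so is $x(\beta)$, since otherwise Lemma~\ref{convex} gives $1\in I$. Both points thus induce the same order on $F=\R(x)$. Apply Theorems~\ref{delzell} and~\ref{madden}, and Lemma~\ref{convex}, to $F[y,z]$. We obtain a polynomial $p$ and a nonzero $d\in\R[x]$ with
$$|(h_\alpha-h_\beta)(\alpha)|\le p(\alpha)/d(\alpha)^2,\qquad p(\beta)\le0.$$
Since $d(\alpha)^2$ exceeds a positive real number, $h_\alpha-h_\beta\in I$.

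Otherwise $\alpha$ is centred at a point, which we take as origin. As $I$ is proper, Lemma~\ref{convex} shows that $\beta$ is centred there too, and $I\subseteq\m$. Let $P$ be the union of the pieces $P_i$ with $h_i-h_\alpha\in I$, and $P'$ the union of the others. We claim that in a small ball $B$ there is a connected open semialgebraic set $U$, containing $\alpha$ and $\beta$, such that
$$\dim(U\cap P\cap P')\le1.$$

If $I$ contains no power of $\m$, apply Lemma~\ref{infinite} to the differences $h_i-h_j$ with $P_i\subset P$ and $P_j\subset P'$.

Suppose that $I$ is $\m$-primary. The set $P\cap P'$ lies in the break locus. Near the origin it is therefore covered by the zero sets of finitely many irreducible germs $g\in\OO$ of multiplicity at most $3$. Let $P_i\subset P$ and $P_j\subset P'$. If the germ of $P_i\cap P_j\cap\{g=0\}$ has dimension two, then $g$ divides $h_i-h_j$ in $\OO$. Since $I\OO\cap\R[x,y,z]=I$, this forces $g\notin I\OO$. Theorem~\ref{connected}, applied to these germs $g$, proves the claim.

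Removing a semialgebraic set of dimension at most one does not disconnect $U$. So $U\setminus(P\cap P')$ lies in only one of the closed sets $P,P'$. The pieces containing $\alpha$ and $\beta$ both meet $U$ in a set with nonempty interior. Both are therefore part of $P$, which means that $h_\alpha-h_\beta\in I$.
\end{proof}

\begin{cor}\label{four}
Let $h$ be any piecewise polynomial function on $\R^3$. If $h_\alpha-h_\beta\notin\langle\alpha,\beta\rangle$, then $\alpha,\beta$ are centred at the same point $p$, and $\langle\alpha,\beta\rangle$ is an ideal of finite colength contained in $\m_p^4$.
\end{cor}

\begin{proof}
Repeat the previous proof. If $I$ is $\m$-primary and $I\not\subseteq\m^4$, apply the second case of Theorem~\ref{connected} to the differences $h_i-h_j$.
\end{proof}

\begin{cor}
Let $g_1,\dots,g_s\in\R[x,y,z]$ each have multiplicity at most $3$ at every real point. Every continuous function on $\R^3$ which is polynomial on each connected component of $\{g_1\cdots g_s\ne0\}$ is sup-inf. This applies in particular to all partitions by planes, quadrics and cubics.\qed
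\end{cor}

\begin{ex}
A polynomial $z^3+a_2z^2+a_1z+a_0$ with $a_i\in\R[x,y]$ has multiplicity at most $3$ everywhere. The corollary thus applies to any finite family of such surfaces, with $a_i$ of arbitrary degrees. One may add to the family any number of images, under polynomial automorphisms, of the umbrellas $y^2=zx^2$ and $z(x^2+y^2)=x^3$.
\end{ex}

\begin{rem}
For a wall of multiplicity $m$, the computation of Lemma~\ref{div} gives only $\delta\le(m-1)N/2$. When $m\ge4$, this bound no longer prevents a general member of $J_Q$ from having a second zero on the arc. The rest of the argument does not depend on $m$. So a proof of Proposition~\ref{one} for all $m$ would give the full conjecture in three variables.
\end{rem}

\end{document}
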